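\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lu}{L_{\mathrm{unit}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A $p$-adic Weyl law for the Kloosterman family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic distribution of the slopes of Dwork's unit root $L$-function of the Kloosterman family in odd characteristic $p$. For all weights in $\Z_p$ outside a set of Hausdorff dimension zero, its zeros and poles are simple, and there are $\frac{p-1}{2p}s+O(s^{2/3}\log s)$ of each with slope at most $s$. The main step is a new estimate for Frobenius on symmetric power cohomology. It places the Newton polygon of every symmetric power $L$-function of the family above $\frac{p}{p-1}n^2-O(n\log n)$. The constant is best possible, so the Hodge bound $n(n-1)$ is not asymptotically sharp.
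\end{abstract}

\section{Introduction}

This paper is about the $p$-adic absolute values of the zeros and poles of the $L$-functions attached to the Kloosterman family
\[
K(t,x):=x+\frac tx .
\]
Let $p$ be an odd prime and $\Theta$ a non-trivial additive character of $\F_p$ with values in $\C_p$. We normalize $\ord p=1$ and $|p|=1/p$. For $\bar t\in\F_q^*$ set
\[
Kl_q(\bar t):=\sum_{\bar x\in\F_q^*}\Theta\big(\Tr_{\F_q/\F_p}K(\bar t,\bar x)\big).
\]
The polynomial $X^2+Kl_q(\bar t)X+q$ has one root $\pi_0(\bar t)$ which is a $1$-unit, and we call the other root $\pi_1(\bar t)$. For a closed point $\bar t$ of $\mathbb G_m/\F_p$ we take $q=p^{\deg\bar t}$. For integers $k\ge1$ and weights $\kappa\in\Z_p$, the symmetric power, infinite symmetric power and unit root $L$-functions are the following products over closed points:
\begin{align*}
L(\Sym^k,T)&:=\prod_{\bar t}\prod_{j=0}^k\big(1-\pi_0(\bar t)^{k-j}\pi_1(\bar t)^jT^{\deg\bar t}\big)^{-1},\\
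L_\infty(\kappa,T)&:=\prod_{\bar t}\prod_{j=0}^\infty\big(1-\pi_0(\bar t)^{\kappa-j}\pi_1(\bar t)^jT^{\deg\bar t}\big)^{-1}=:\sum_{n\geq0}c_n(\kappa)T^n,\\
\Lu(\kappa,T)&:=\prod_{\bar t}\big(1-\pi_0(\bar t)^{\kappa}T^{\deg\bar t}\big)^{-1}.
\end{align*}
They are respectively a polynomial over $\Z$, an entire function and a meromorphic function \cite{Robba,FW1,Wan,H1}. Since $\pi_0\pi_1=q$,
\begin{equation}\label{E: relations}
L(\Sym^k,T)=\frac{L_\infty(k,T)}{L_\infty(-k-2,p^{k+1}T)},\qquad
\Lu(\kappa,T)=\frac{L_\infty(\kappa,T)}{L_\infty(\kappa-2,pT)}.
\end{equation}
The \emph{slope} of a zero or pole $T_0$ is $-\ord T_0$.

Our main result counts the zeros and poles by slope, as Weyl's law counts eigenvalues. For every $\kappa\in\Z_p$ outside a set of Hausdorff dimension zero, we show that the zeros and poles of $\Lu(\kappa,T)$ are simple, that
\[
\#\{\text{zeros of slope}\le s\}=\frac{p-1}{2p}\,s+O(s^{2/3}\log s),
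\]
and that the same formula holds for the poles (Theorem \ref{T: Weyl}). An exceptional set is unavoidable, since the formula fails for uncountably many $\kappa$. For the polynomials $L(\Sym^k,T)=\sum a_nT^n$ we prove, for all $k$ and all $n\ge2$, that
\begin{equation}\label{E: intro bound}
\ord a_n\ge\frac{p}{p-1}\,n^2-C_p\,n\log n
\end{equation}
(Theorem \ref{T: uniform}). The constant $p/(p-1)$ cannot be increased. In fact, when $k$ is large compared with $n$, the $n$-th slope of $L(\Sym^k,T)$ is close to $2pn/(p-1)$ for all but a very small proportion of the integers $k$ (Theorem \ref{T: slopes}).

The method is cohomological. In Dwork's theory the Kloosterman connection has two formal solutions at infinity. Their ratio $y$ is not a function on large circles in the $\sqrt t$-line, but $y^p$ is. On the resulting Kummer cover, $y-1$ is a coordinate in which the symmetric power connection has only two monomial terms. We can then integrate $t^n$ explicitly. Up to smaller terms, it is cohomologous to a section of degree at least about $2pn/(p-1)$ in the second basis vector, and Frobenius is correspondingly small on such a section. This gives \eqref{E: intro bound}. The matching upper bound comes from the odd weights $k$, where the Newton polygon has a known vertex, and from the analytic dependence of $c_n(\kappa)$ on $\kappa$.

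Wan \cite[Conjecture 1.3]{Wan} formulated his $p$-adic Riemann hypothesis for exactly this family. It asserts that the slopes of $\Lu(k,T)$, $k\in\Z$, have uniformly bounded denominators. Fu and Wan \cite{FW1} found the degree of $L(\Sym^k,T)$ and asked for a quadratic lower bound for its Newton polygon, uniform in $k$. Haessig \cite{H1} proved one. The best general bound so far is the Hodge bound $n(n-1)$ of Fres\'an, Sabbah and Yu \cite{FSY} and Haessig \cite{H2}. Bounds of Hodge type in higher rank are in \cite{HS2,WY,Wei}, which build on the relative cohomology of Haessig and Sperber \cite{HS1}. In \cite{H2} Haessig asks for better lower bounds, and records a conjecture of Shan for $p=3$ whose leading term agrees with \eqref{E: intro bound}. In \cite{H1} he conjectures that all but finitely many zeros of $L_\infty(\kappa,T)$ are simple, and expects little or no cancellation in the formula for $\Lu$. We prove simplicity and the absence of cancellation for all but countably many $\kappa$ (Theorem \ref{T: simple}).

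For $p=2,3$ the family is modular \cite{H2}, and the slopes are known exactly when $p=2$ and $\kappa$ is odd. For modular forms, laws of the present type are a consequence of the ghost conjecture \cite{BP,LTXZ}. No modular description is known for $p\ge5$, and we use none. We do borrow two ideas from that subject and from Artin--Schreier--Witt towers. One is to pin down a Newton polygon at classical weights \cite{LWX}. The other is to deform a character by means of the Artin--Hasse series \cite{DWX}. We do not prove Wan's conjecture, and our method does not decide whether a given non-zero integer weight is exceptional.

\section{Relative cohomology}\label{S: relative}

Sections \ref{S: relative} and \ref{S: Frobenius} recall Dwork's Bessel cohomology \cite{Dwork}, in the Artin--Hasse normalization of \cite{AS,HS1}. All spaces of analytic functions are over $\C_p$ and carry the supremum norm. The exponents $\gamma,\delta$ are rational. Constants, including implied ones, depend only on $p$ unless we say otherwise.

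Let $\ell(X):=\sum_{i\ge0}X^{p^i}/p^i$ and $E(X):=\exp\ell(X)=\sum E_nX^n\in\Z_p[[X]]$. Let $\pi$ be the zero of $\ell$ with $\ord\pi=1/(p-1)$ and $E(\pi)=\Theta(1)$. Then $\varpi:=\pi^{p-1}$ lies in $p\Z_p^*$. Define
\[
h(X):=\sum_{i\ge0}h_iX^{p^i},\qquad h_i:=\pi^{-p^i}\sum_{j=0}^i\frac{\pi^{p^j}}{p^j}\in\Q_p,\qquad H(X):=Xh'(X).
\]
We have $h_0=1$. Since $\ell(\pi)=0$, we also have $\ord h_i=p^i-i-1$. The series $h$ is odd, and
\begin{equation}\label{E: h}
\ell(X)=h(X)-h(X^p/\varpi).
\end{equation}
On the disc $|X|\le p^\gamma$ with $\gamma<1$ we have $\|H(X)-X\|<p^\gamma$.

\begin{lemma}\label{L: exp}
$\exp(ph(X))\in1+pX+(pX)^2\Z_p[[pX]]$.
\end{lemma}

\begin{proof}
Write $e(X)$ for this series. It lies in $\Z_p[[X]]$ because $h$ does. By \eqref{E: h}, $e(X^p/\varpi)=e(X)E(X)^{-p}$ lies in $\Z_p[[X]]$ as well. Hence $e(X)\in\Z_p[[\varpi X]]$.
\end{proof}

Set
\[
X:=\pi x,\qquad X':=\pi t/x,\qquad z:=XX'=\pi^2t,\qquad\partial:=z\frac{d}{dz}.
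\]
Let $\cC(\gamma)$ be the ring of power series in $X,X'$ converging for $|X|,|X'|\le p^\gamma$. Let $\cO(\gamma)$ be the subring of series in $z$; these converge for $|z|\le p^{2\gamma}$, and we write their norm as $\|\cdot\|_\gamma$. For $\gamma<1$ the operators
\[
D:=x\frac{\partial}{\partial x}+H(X)-H(X'),\qquad\nabla:=t\frac{\partial}{\partial t}+H(X')
\]
act on $\cC(\gamma)$ and commute. Put $\omega:=1$ and $\eta:=\nabla\omega=H(X')$.

\begin{theorem}\label{T: relative}
For $0<\gamma<1$ there is an orthogonal decomposition
\[
\cC(\gamma)=\cO(\gamma)\,\omega\oplus\cO(\gamma)\,\eta\oplus D\,\cC(\gamma).
\]
\end{theorem}

\begin{proof}
The map $(g,g',f)\mapsto g+g'X'+(X-X')f$ is a bijection from $\Z[z]^2\oplus\Z[X,X']$ to $\Z[X,X']$, degree by degree. It is therefore an isometry from $\cO(\gamma)^2\oplus\cC(\gamma)$ onto $\cC(\gamma)$, if the norms on the last two summands are multiplied by $p^\gamma$. Replacing $X'$ by $\eta$, and $X-X'$ by $D$, changes this map by an operator of norm less than $1$.
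\end{proof}

In particular
\begin{equation}\label{E: connection}
\nabla\eta\equiv g_0\,\omega+g_1\eta\mod D\,\cC(\gamma),\qquad\|g_0\|_\gamma\le p^{2\gamma},\quad\|g_1\|_\gamma\le p^\gamma,
\end{equation}
where $g_0,g_1\in\Q_p[[z]]$ do not depend on $\gamma\in(0,1)$.

\section{Frobenius}\label{S: Frobenius}

Let $\sigma$ be the substitution $t\mapsto t^p$, so that $\sigma(z)=z^p/\varpi^2$. Let $-1/p<\gamma<0$ and $\gamma^*:=1+p\gamma$. Then $\sigma$ embeds $\cO(\gamma^*)$ isometrically in $\cO(\gamma)$, with orthogonal basis $1,z,\dots,z^{p-1}$. Define the orthogonal sum
\[
\cC^\sigma:=\bigoplus_{j=0}^{p-1}z^j\sigma\big(\cC(\gamma^*)\big),\qquad\|z^j\sigma(f)\|:=p^{2\gamma j}\|f\|.
\]
It carries the operators $D^\sigma(g\,\sigma f):=g\,\sigma(Df)$ and $\nabla^\sigma(g\,\sigma f):=(\partial g)\sigma f+pg\,\sigma(\nabla f)$, where $g\in\cO(\gamma)$.

Let $\psi_x(\sum f_ux^u):=\sum f_{pu}x^u$, and define $\psi_t$ in the same way. Dwork's Frobenius is
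\[
\alpha:=\psi_x\circ E(X)E(X').
\]
The map $\psi_x$ sends $z^jX^{pu}$ to $z^j\sigma(\varpi X)^u$, acts likewise on $z^jX'^{\,pu}$, and kills the other monomials. So $\psi_x$ and $\alpha$ map $\cC(\gamma)$ to $\cC^\sigma$ with norm at most $1$. By \eqref{E: h} we have $\alpha D=pD^\sigma\alpha$ and $\alpha\nabla=\nabla^\sigma\alpha$. Using Theorem \ref{T: relative}, write
\[
\alpha\omega\equiv A_1\sigma(\omega)+A_2\sigma(\eta),\qquad\alpha\eta\equiv A_3\sigma(\omega)+A_4\sigma(\eta)\mod D^\sigma\cC^\sigma,
\]
with $A_i\in\Q_p[[z]]$ independent of $\gamma$.

\begin{proposition}\label{P: Frobenius}
For $-1/p<\gamma<0$, each of
\[
\|A_1-1\|_\gamma,\qquad p^{\gamma^*}\|A_2\|_\gamma,\qquad\|A_3\|_\gamma,\qquad p^{\gamma^*}\|A_4\|_\gamma
\]
is at most $p^\gamma$. Furthermore $A_1\in1+z+z^2\Z_p[[z]]$, $A_3\in z+z^2\Z_p[[z]]$, $A_2,A_4\in p\Z_p[[z]]$, and $\ord A_4(0)=1$.
\end{proposition}

\begin{proof}
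The estimates follow from orthogonality, because $E(X)E(X')-1$ and $\eta$ have norm $p^\gamma$. Letting $\gamma\to0$ gives the integrality statements.

The map $\sum z^j\sigma(f_j)\mapsto\sum z^jf_j(0,0)$ to $\C_p[z]/(z^p)$ kills $D^\sigma\cC^\sigma$ and the multiples of $\sigma(\eta)$. So modulo $z^p$, the series $A_1$ and $A_3$ are the constant terms in $x$ of $E(X)E(X')$ and $E(X)E(X')H(X')$. This gives their first coefficients.

Finally, $\alpha\eta=\nabla^\sigma\alpha\omega$ gives $A_4=\partial A_2+pA_1+pA_2\sigma(g_1)$. As $|g_1(0)|\le1$ by \eqref{E: connection}, we get $A_4(0)\equiv p$ modulo $p^2$.
\end{proof}

Let $A(t):=\left(\begin{smallmatrix}A_1&A_3\\A_2&A_4\end{smallmatrix}\right)$. Suppose $t^{q-1}=1$ with $q=p^j$. Dwork's trace formula on the fibre (see \cite{Dwork} or \cite[Section 3]{HS2}) says that $A(t^{p^{j-1}})\cdots A(t^p)A(t)$ has as eigenvalues the roots $\pi_0(\bar t)$, $\pi_1(\bar t)$ attached to $Kl_q(\bar t)$. By the proposition, $\pi_0\equiv1$ modulo $\pi^2$. Hence $\pi_0^\kappa=\exp(\kappa\log\pi_0)$ and the coefficients $c_n(\kappa)$ are analytic on the disc $|\kappa|<|\pi|^{-1}$ of $\C_p$.

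\section{Infinite symmetric powers}\label{S: sym}

To avoid small denominators we move the weight slightly off $\Z_p$. We say that $\kappa\in\C_p$ has \emph{depth} $r$ if its distance to $\Z_p$ is exactly $p^{-r}$. Until Corollary \ref{C: lower} we fix an integer $r\ge3$ and a weight $\kappa$ of depth $r$, and we set $\ep:=p^{-r}$. Note that $\pm\kappa/2$ have depth $r$, and $-p\kappa/2$ has depth $r+1$. Write
\[
(\kappa)_j:=\kappa(\kappa-1)\cdots(\kappa-j+1),\qquad\phi_r(j):=\sum_{l=1}^r\lfloor j/p^l\rfloor .
\]

\begin{lemma}\label{L: depth}
For $i\in\Z$ and $j\ge0$ we have $\phi_r(j)\le\ord(\kappa+i)_j\le\phi_r(j)+r$. If $\|f\|\le p^{-\ep}$, the binomial series $(1+f)^\kappa$ converges and $\|(1+f)^\kappa-1\|<1$.
\end{lemma}

\begin{proof}
Choose $k\in\Z$ with $\ord(\kappa-k)=r$. Then $\ord(\kappa+i)=\min\{r,\ord(k+i)\}$. Among $j$ consecutive integers, either $\lfloor j/p^l\rfloor$ or $\lfloor j/p^l\rfloor+1$ are divisible by $p^l$. This proves the first claim. It implies $\ord\binom\kappa j\ge-j\ep/(p-1)$, and the second claim follows.
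\end{proof}

Let $\cS(\gamma,\delta)$ be the ring of power series in $z$ and a new variable $\xi$ which converge for $|z|\le p^{2\gamma}$ and $|\xi|\le p^\delta$. Following \cite{H1}, we think of $\xi^m$ as $\omega^{\kappa-m}\eta^m$. The connection and Frobenius become
\begin{align*}
\nabla f&:=\partial f+(g_0+g_1\xi-\xi^2)\frac{\partial f}{\partial\xi}+\kappa\xi f,\\
\beta f&:=\psi_t\big((A_1+A_2\xi)^\kappa f(z,M)\big),\qquad M:=\frac{A_3+A_4\xi}{A_1+A_2\xi}.
\end{align*}
Take $\gamma=-\ep$ in Proposition \ref{P: Frobenius}. On the polydisc $|z|\le p^{-2\ep}$, $|\xi|\le p^{1-p\ep}$, both $A_1+A_2\xi-1$ and $M$ have norm at most $p^{-\ep}$. Since $\psi_t(z^{pj})=\varpi^{2j}z^j$, it follows that
\begin{equation}\label{E: beta}
\beta:\cS(-\ep,-\ep)\longrightarrow\cS(1-p\ep,1-p\ep)\quad\text{has norm at most }1.
\end{equation}
The relation $\alpha\nabla=\nabla^\sigma\alpha$, the Leibniz rule and $\psi_t\partial=p\,\partial\psi_t$ give
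\begin{equation}\label{E: commute}
\beta\nabla=p\nabla\beta .
\end{equation}

We need Dwork's trace formula for slightly more general operators. Suppose $t^{q-1}=1$ with $q=p^j$. The maps $M(t^{p^i},\cdot)$ contract the unit disc, so there are unique points $\xi_{t^{p^i}}$ in it with $\xi_{t^{p^i}}=M(t^{p^i},\xi_{t^{p^{i+1}}})$ for all $i$. For a function $\mu(t,\xi)$ put
\[
N_j(\mu)(t):=\prod_{i=0}^{j-1}\mu\big(t^{p^i},\xi_{t^{p^{i+1}}}\big).
\]
The row vector $(1,\xi_t)$ is an eigenvector of $A(t^{p^{j-1}})\cdots A(t)$, and its eigenvalue $N_j(A_1+A_2\xi)(t)$ is a unit. This eigenvalue is therefore $\pi_0(\bar t)$.

\begin{lemma}\label{L: trace}
Let $\mu$ and $M$ be analytic on $|t|\le R$, $|\xi|\le R'$, with $R>1$ and $\|M\|<R'$. Let $\beta_\mu f:=\psi_t(\mu\,f(z,M))$. If $N_j(\mu)(t)=\pi_0(\bar t)^{\kappa'}$ for all $j$ and $t$ as above, then
\[
L_\infty(\kappa',T)=\frac{\det(1-\beta_\mu T)}{\det(1-p\beta_\mu T)}.
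\]
\end{lemma}

\begin{proof}
The operator $\beta_\mu$ is completely continuous. We have $\beta_\mu^j=\psi_t^j\circ B_j(t)$, where $B_j(t)$ is a weighted composition operator in $\xi$. Summing the diagonal entries in the monomial basis gives
\[
(p^j-1)\Tr\beta_\mu^j=\sum_{t^{p^j-1}=1}\Tr B_j(t).
\]
The M\"obius map underlying $B_j(t)$ fixes $\xi_t$ and has derivative $\pi_1/\pi_0$ there. So $B_j(t)$ is triangular in the basis $(\xi-\xi_t)^m$, with diagonal entries $\pi_0^{\kappa'}(\pi_1/\pi_0)^m$. The formula follows by comparing logarithms.
\end{proof}

These determinants depend only on the matrix of $\beta_\mu$ in the monomial basis. They may be computed on any polydisc where that matrix defines a completely continuous operator.

\section{The connection near infinity}\label{S: infinity}

Let $1/2\le\gamma\le1-p\ep$. Put $w:=\sqrt z$, and let $\cB\supset\cO(\gamma)$ be the ring of Laurent series in $w$ converging on the circle $|w|=p^\gamma$. We begin by solving the Riccati equation of \eqref{E: connection} in $\cB$, using the method of stationary phase.

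\begin{lemma}\label{L: Riccati}
There is $V\in\cB$ with $\|V-1\|\le p^{-\gamma}$ such that $\xi_+:=H(w)-\frac14+\partial V/V$ satisfies $\partial\xi_+=g_0+g_1\xi_+-\xi_+^2$.
\end{lemma}

\begin{proof}
Substitute $X=wu$ and $X'=w/u$, where $u:=(s/2+\sqrt{1+s^2/4})^2$ and $|s|\le p^{-\gamma/2}$. Then $(u-1)^2/u=s^2$ and $u\,\partial/\partial u=\sqrt{1+s^2/4}\;\partial/\partial s$. Hence
\[
h(X)+h(X')=2h(w)+ws^2+\mathcal R,\qquad\mathcal R:=\sum_{i\ge1}h_iw^{p^i}\frac{(u^{p^i}-1)^2}{u^{p^i}}.
\]
We have $\|u^p-1\|\le p^{-3\gamma/2}\le|\pi|$, so $\|u^{p^i}-1\|\le p^{1-i-3\gamma/2}$. Also $\|h_iw^{p^i}\|=p^{i+1}\|pw\|^{p^i}\le p^{i-2+3\gamma}$. The $i$-th term of $\mathcal R$ thus has norm at most $p^{-i}$, and $\|e^{\mathcal R}-1\|\le1/p$.

Define a $\cB$-linear form on series in $s$ by $\langle s^{2m+1}\rangle:=0$ and $\langle s^{2m}\rangle:=(-\frac12)_m\,w^{-m}$. It has norm $1$. A check on monomials gives
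\[
\Big\langle\frac{\partial f}{\partial s}+2wsf\Big\rangle=0,\qquad
\Big\langle w\frac{\partial f}{\partial w}+ws^2f\Big\rangle=\Big(w\frac{d}{dw}-\frac12\Big)\langle f\rangle .
\]
For $f\in\cC(\gamma)$ set $I(f):=\langle fe^{\mathcal R}(1+s^2/4)^{-1/2}\rangle$. The first identity gives $I(Df)=0$. Since $2\nabla+D=w\,\partial/\partial w+H(X)+H(X')$, the second gives
\[
I(\nabla f)=\big(\partial+H(w)-\tfrac14\big)I(f).
\]
Take $V:=I(\omega)$. Then $\|V-1\|\le p^{-\gamma}$, $I(\eta)=\xi_+V$ and $I(\nabla\eta)=(\partial\xi_++\xi_+^2)V$. Now apply $I$ to \eqref{E: connection}.
\end{proof}

Put $V_-(w):=V(-w)$ and $\xi_-(w):=\xi_+(-w)$. Then $\xi_-$ is a second solution of the Riccati equation. The difference $\xi_+-\xi_-$ is $2w$ times a $1$-unit. Define
\[
Y:=\exp(4ph(w))\,(V/V_-)^p\in\cB,\qquad\text{so that}\qquad\partial Y/Y=p(\xi_+-\xi_-).
\]
As $p^{-\gamma}\le|\pi|$, we have $\|(V/V_-)^p-1\|\le p^{-1-\gamma}$. Together with Lemma \ref{L: exp} this gives
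\begin{equation}\label{E: Y}
Y-1=4pw(1+y_1),\qquad\|y_1\|\le p^{\gamma-1}.
\end{equation}
So $Y-1$ is a coordinate on our circle, of absolute value $p^{\gamma-1}$.

We pass to the Kummer cover $\tilde\cB:=\cB[y]/(y^p-Y)$ and set
\[
v:=y-1,\qquad\rho:=p^{(\gamma-1)/p}.
\]
Since $\rho>|\pi|$, the inverse image of the circle $|Y-1|=\rho^p$ under $y\mapsto y^p$ is the circle $|v|=\rho$. Thus $\tilde\cB$ is the ring of Laurent series in $v$ on that circle. It is Galois over $\cB$ of degree $p$, and $\cB\subset\tilde\cB$ is an isometry. The derivation $\partial$ extends to $\tilde\cB$, and
\[
\Lambda:=\partial v=(\xi_+-\xi_-)y
\]
is a unit of constant absolute value $p^\gamma$.

We have $Y-1=v^p(1+y_2)$ with $\|y_2\|\le p^{-1}\rho^{1-p}\le\rho$. By \eqref{E: Y} and Lemma \ref{L: Riccati},
\[
J:=\frac{VV_-\,v^p}{4pw\,y}\qquad\text{satisfies}\qquad\|J-1\|\le\rho\le p^{-\ep}.
\]
So $J^{-\kappa/2}$ is defined, by Lemma \ref{L: depth}. For $i\in\Z$ and $m\ge0$ set
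\[
\zeta:=\frac{\xi-\xi_-}{\Lambda},\qquad e_{i,m}:=J^{-\kappa/2}v^i\zeta^m\in\tilde\cB[\xi].
\]
Let $\delta\ge\gamma$. Since $\|\xi_-\|=p^\gamma$, the $e_{i,m}$ form an orthogonal basis of the ring of series over $\tilde\cB$ converging for $|\xi|\le p^\delta$. So do the $\Lambda e_{i,m}$. The norms are
\begin{equation}\label{E: norms}
\|e_{i,m}\|=\rho^{\,i-m}p^{(\delta-\delta(\gamma))m},\qquad\text{where}\quad\delta(\gamma):=\gamma+\frac{1-\gamma}{p}.
\end{equation}

\begin{lemma}\label{L: monomial}
$\nabla e_{i,m}=(i-p\kappa/2)\,\Lambda e_{i-1,m}+(\kappa-m)\,\Lambda e_{i,m+1}$.
\end{lemma}

\begin{proof}
Let $\nabla_0$ be the derivation $\nabla-\kappa\xi$. The Riccati equations give
\[
\nabla_0(\xi-\xi_-)=(\xi-\xi_-)(g_1-\xi-\xi_-),\qquad\partial\Lambda/\Lambda=g_1-2\xi_-.
\]
Hence $\nabla_0\zeta=-\Lambda\zeta^2$. Next,
\[
2\xi_-=(\xi_++\xi_-)-\frac{\partial y}{y}=\partial\log\frac{VV_-}{wy}=\frac{\partial J}{J}-\frac{p\Lambda}{v}.
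\]
The lemma follows on writing $\kappa\xi=\kappa\xi_-+\kappa\Lambda\zeta$.
\end{proof}

We use this formula twice, first to lower the degree in $\xi$ and then to raise it.

\begin{theorem}\label{T: split}
Let $1/2\le\gamma\le1-p\ep$. The operator $\nabla$ is injective on $\cS(\gamma,\delta(\gamma))$, and there is a topological direct sum
\[
\cS(\gamma,\delta(\gamma))=\cO(\gamma)\oplus\nabla\cS(\gamma,\delta(\gamma)).
\]
The projection $\Pi$ onto $\cO(\gamma)$ has norm at most $p^r$.
\end{theorem}

\begin{proof}
As $\kappa\notin\Z$, the operator $\nabla$ raises the degree of a polynomial in $\xi$ by exactly one, and multiplies its leading coefficient by a non-zero constant. So every polynomial $f$ is uniquely of the form $\Pi f+\nabla Sf$, with $\Pi f$ of degree zero and $Sf$ a polynomial. This holds over both $\cO(\gamma)$ and $\tilde\cB$, and the two decompositions agree by uniqueness. Repeated use of Lemma \ref{L: monomial} gives
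\begin{align*}
\Pi(\Lambda e_{i,m})&=(-1)^m\frac{(i-p\kappa/2)_m}{(\kappa)_m}\,\Lambda e_{i-m,0},\\
S(\Lambda e_{i,m})&=\sum_{j=0}^{m-1}(-1)^j\frac{(i-p\kappa/2)_j}{(\kappa-m+j+1)_{j+1}}\,e_{i-j,m-1-j}.
\end{align*}
By Lemma \ref{L: depth}, the first quotient has absolute value at most $p^r$, and the others at most $p^{2r}$. By \eqref{E: norms} with $\delta=\delta(\gamma)$, we get $\|\Pi\|\le p^r$ and $\|S\|\le p^{2r}$. The identities $\Pi+\nabla S=1$, $S\nabla=1$ and $\Pi\nabla=0$ now extend by continuity.
\end{proof}

\begin{theorem}\label{T: primitive}
Let $\delta_1:=\delta(1/2)-\ep$ and $f\in\cO(1/2)$. There is a series $G=\sum_{i\in\Z,\,m\ge0}G_{i,m}z^i\xi^m$, converging for $|z|=p$ and $|\xi|\le p^{\delta_1}$, such that
\[
\nabla G=f\qquad\text{and}\qquad\|G\|\le p^{2r+3}\|f\|_{1/2}.
\]
\end{theorem}

\begin{proof}
Take $\gamma=1/2$ and $\delta=\delta_1$, and note that $\delta_1\ge\gamma$. Write $f=\sum_ib_i\Lambda e_{i,0}$ and put
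\[
\tilde G:=\sum_{i\in\Z}b_i\sum_{m\ge0}(-1)^m\frac{(\kappa)_m}{(i+m+1-p\kappa/2)_{m+1}}\,e_{i+m+1,m}.
\]
By Lemma \ref{L: depth}, the numerator has order at least $\phi_r(m)$. The denominator has order at most
\[
\phi_{r+1}(m+1)+r+1\le\phi_r(m)+2r+2+m\ep/p .
\]
By \eqref{E: norms}, $\|e_{i+m+1,m}\|=\rho^{i+1}p^{-m\ep}$. So the series converges and $\|\tilde G\|\le p^{2r+2}\|f\|_{1/2}$. By Lemma \ref{L: monomial} the sum $\nabla\tilde G$ telescopes to $f$.

Now average $\tilde G$ over the Galois group of $\tilde\cB/\cB$, and then over $w\mapsto\pm w$. Both operations commute with $\nabla$ and fix $f$. Together they multiply the norm by at most $p$.
\end{proof}

\section{Estimates on cohomology}\label{S: estimates}

Set
\[
\lambda:=\frac p{p-1},\qquad\gamma_2:=1-2p\ep,\qquad\delta_2:=\delta(\gamma_2)=1-2(p-1)\ep,\qquad\cS:=\cS(\gamma_2,\delta_2).
\]
Then
\[
\cS(1-p\ep,1-p\ep)\subset\cS\subset\cS(1/2,\delta_1)\subset\cS(-\ep,-\ep).
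\]
By \eqref{E: beta}, $\beta$ is completely continuous on $\cS$. By \eqref{E: commute} it preserves the closed subspace $\nabla\cS$, where it is conjugate to $p\beta$. Theorem \ref{T: split} identifies $\cS/\nabla\cS$ with $\cO(\gamma_2)$, and the induced operator with $U:=\Pi\beta$. Fredholm determinants are multiplicative in such exact sequences \cite{Serre}, so Lemma \ref{L: trace} gives
\begin{equation}\label{E: cohom}
L_\infty(\kappa,T)=\det\big(1-UT\mid\cO(\gamma_2)\big).
\end{equation}

\begin{theorem}\label{T: basis}
There are a constant $C$ and an orthogonal basis $\{f_n\}_{n\ge0}$ of $\cO(\gamma_2)$ such that
\[
\|Uf_n\|_{\gamma_2}\le p^{-2\lambda n+C(\ep n+r)}\|f_n\|_{\gamma_2}.
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{T: primitive} to $z^n$, which has norm $p^n$ in $\cO(1/2)$. Write $G=G^++G^-$, where $G^-$ collects the negative powers of $z$. Put
\[
F:=z^n-\nabla G^+=\nabla G^-.
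\]
The first expression shows that $F$ has no negative powers of $z$. The series $G^-$ converges on the region $p\le|z|\le p^{2\gamma_2}$, $|\xi|\le p^{\delta_1}$, with norm at most $\|G\|$. By \eqref{E: connection}, $\nabla$ has norm at most $p^2$ on that region. So the second expression shows that $F\in\cS(\gamma_2,\delta_1)$ and
\begin{equation}\label{E: F}
F=\sum_{m\ge0}F_m\xi^m,\qquad\|F_m\|_{\gamma_2}\le p^{\,n+2r+5-m\delta_1}.
\end{equation}

Define the real number $W$ by
\[
(\delta_2-\delta_1)W=(2\gamma_2-1)n-3r-6.
\]
Write $F=F'+F''$, where $F'$ collects the terms with $m\le W$. Then $F'\in\cS$. By \eqref{E: F} and Theorem \ref{T: split},
\[
\|\Pi F'\|_{\gamma_2}\le p^{\,n+3r+5+(\delta_2-\delta_1)W}=p^{-1}\|z^n\|_{\gamma_2}.
\]
The elements $f_n:=z^n-\Pi F'$ therefore form an orthogonal basis of $\cO(\gamma_2)$, with $\|f_n\|_{\gamma_2}=p^{2\gamma_2n}$.

We have $f_n=F''+\nabla(G^++SF')$ in $\cS(-\ep,-\ep)$. By \eqref{E: beta} and \eqref{E: commute}, $\beta f_n-\beta F''$ lies in $\nabla\cS$. Hence $Uf_n=\Pi\beta F''$. By \eqref{E: F}, the norm of $F''$ in $\cS(-\ep,-\ep)$ is at most $p^{\,n+2r+5-\delta_1W}$. Therefore
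\[
\|Uf_n\|_{\gamma_2}\le p^{\,n+3r+5-\delta_1W}=p^{-\delta_2W-1}\|f_n\|_{\gamma_2}.
\]
Finally $\delta_2-\delta_1=(2\gamma_2-1)/(2\lambda)+\ep$, with $2\gamma_2-1\ge5/9$, and $\delta_2=1-O(\ep)$. So $\delta_2W=2\lambda n+O(\ep n+r)$.
\end{proof}

\begin{corollary}\label{C: lower}
There are constants $C$ and $r_0$ with the following property. If $r\ge r_0$ and $\kappa\in\C_p$ is within $p^{-r}$ of $\Z_p$, then for all $n\ge0$
\[
\ord c_n(\kappa)\ge\lambda n^2-C(p^{-r}n^2+rn),
\]
and the right side is a convex function of $n$.
\end{corollary}

\begin{proof}
Suppose first that $\kappa$ has depth $r$. Scale the $f_i$ to an orthonormal basis. The $i$-th column of the matrix of $U$ then has order at least $(2\lambda-C\ep)i-Cr$, which increases with $i$ when $r$ is large. Expanding \eqref{E: cohom} in principal minors gives the bound, with a new $C$.

In general, $\kappa$ lies in a disc $|\kappa-k|\le p^{-r}$ with $k\in\Z$. The points $k+p^ru$ with $|u|=1$ and $\bar u\notin\F_p$ have depth $r$. The analytic function $c_n$ attains its maximum over the disc at such a point. Convexity holds once $r_0$ is large enough.
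\end{proof}

\section{$L$-functions}\label{S: L}

For $\kappa\in\Z_p$ let $s_1(\kappa)\le s_2(\kappa)\le\cdots$ be the slopes of the zeros of $L_\infty(\kappa,T)$. We put $s_n(\kappa)=\infty$ if there are fewer than $n$ zeros. The height of the Newton polygon at $n$ is $NP_\kappa(n):=s_1(\kappa)+\cdots+s_n(\kappa)$.

\begin{theorem}\label{T: uniform}
There is a constant $C$ such that, for all $\kappa\in\Z_p$ and $n\ge2$,
\[
NP_\kappa(n)\ge\frac p{p-1}\,n^2-Cn\log n .
\]
The same bound holds for the Newton polygon of $L(\Sym^k,T)$, for every $k\ge1$.
\end{theorem}

\begin{proof}
The bound in Corollary \ref{C: lower} is convex, so it also bounds $NP_\kappa$. Take $r=r_0+\lceil\log_pn\rceil$. By \eqref{E: relations}, the zeros of $L(\Sym^k,T)$ are among those of $L_\infty(k,T)$.
\end{proof}

For odd $k$, Fu and Wan \cite{FW1,FW2} proved that $L(\Sym^k,T)$ has degree
\[
d_k:=\frac{k+1}{2}-\Big\lfloor\frac k{2p}+\frac12\Big\rfloor=\frac{k}{2\lambda}+O(1),
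\]
and that it equals $(1-T)M_k(T)$. Here $M_k\in\Z[T]$, and all its reciprocal roots have complex absolute value $p^{(k+1)/2}$. The next lemma shows that the constant in Theorem \ref{T: uniform} cannot be increased.

\begin{lemma}\label{L: classical}
Let $k\ge1$ be odd and $n=d_k$. Both $c_n(k)$ and the leading coefficient of $L(\Sym^k,T)$ have order
\[
(k+1)(n-1)/2=\lambda n^2+O(n).
\]
\end{lemma}

\begin{proof}
The leading coefficient of $M_k$ is $\pm p^{(k+1)(n-1)/2}$. The Euler product gives $L(\Sym^k,T)\equiv1-T$ modulo $\pi$, so all slopes of $M_k$ are positive. Its reciprocal roots are permuted by $a\mapsto p^{k+1}/a$, so all its slopes are less than $k+1$. The slopes of $L_\infty(-k-2,p^{k+1}T)$ are at least $k+1$. By \eqref{E: relations}, the Newton polygon of $L_\infty(k,T)$ has a vertex at $n$, of the stated height.
\end{proof}

\begin{lemma}\label{L: upper}
Let $N$ be sufficiently large and $\nu\ge1$. For all $\kappa\in\Z_p$ outside $O(N^2)$ residue classes modulo $p^\nu$, there is an $n$ with $N\le n\le N+pN^{2/3}$ and
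\[
NP_\kappa(n)\le\lambda n^2+O(\nu N^{4/3}).
\]
\end{lemma}

\begin{proof}
Choose $r$ with $N^{2/3}\le p^r<pN^{2/3}$. We have $d_{k+2p^r}=d_k+(p-1)p^{r-1}$. So each residue class modulo $p^r$ contains an odd $k\ge1$ for which $n:=d_k$ lies in $[N,N+p^r]$. Fix such a class, and write
\[
c_n(k+p^ru)=\sum_{j\ge0}b_ju^j .
\]
Let $e$ be the largest index for which $\ord b_e$ is minimal. By Lemma \ref{L: classical},
\[
\ord b_e\le\ord b_0=\lambda n^2+O(N).
\]
Corollary \ref{C: lower}, with $r-1$ in place of $r$, bounds the series on the disc $|u|\le p$. Hence
\[
\ord b_e-e\ge\lambda n^2-O(N^{4/3}).
\]
It follows that $e=O(N^{4/3})$.

By Weierstrass preparation, $c_n$ has $e$ zeros $\kappa_1,\dots,\kappa_e$ in the disc $|\kappa-k|\le p^{-r}$, and on that disc
\[
\ord c_n(\kappa)=\ord b_e+\sum_{i=1}^e\big(\ord(\kappa-\kappa_i)-r\big).
\]
Discard those $\kappa\in\Z_p$ with $\ord(\kappa-\kappa_i)\ge\nu$ for some $i$. They fill at most $e$ classes modulo $p^\nu$. The remaining $\kappa$ in our class satisfy $NP_\kappa(n)\le\ord c_n(\kappa)\le\ord b_e+e\nu$. As there are $p^r$ classes to consider, we discard $O(N^2)$ classes modulo $p^\nu$ in all.
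\end{proof}

\begin{theorem}\label{T: slopes}
There is a constant $C$ such that, for all integers $n$ and $\nu$ with $1\le\nu\le\sqrt n$,
\[
\Big|s_n(\kappa)-\frac{2p}{p-1}\,n\Big|\le C\nu^{1/2}n^{2/3}
\]
for all $\kappa\in\Z_p$ outside at most $Cn^2$ residue classes modulo $p^\nu$.
\end{theorem}

\begin{proof}
For bounded $n$ we may enlarge $C$ so that all classes are excluded. So let $n$ be large, and put $j:=\lceil2p\,\nu^{1/2}n^{2/3}\rceil\le n/4$. Apply Lemma \ref{L: upper} with $N=n-2j$ and with $N=n+j$. Outside $O(n^2)$ classes we obtain $n_1\in[n-2j,n-j]$ and $n_2\in[n+j,n+2j]$ with
\[
NP_\kappa(n_i)\le\lambda n_i^2+O(j^2).
\]
By Theorem \ref{T: uniform}, $NP_\kappa(n)\ge\lambda n^2-O(j^2)$. Convexity now gives
\[
2\lambda n-O(j)\le\frac{NP_\kappa(n)-NP_\kappa(n_1)}{n-n_1}\le s_n(\kappa)\le\frac{NP_\kappa(n_2)-NP_\kappa(n)}{n_2-n}\le2\lambda n+O(j).\qedhere
\]
\end{proof}

By \eqref{E: relations}, $L(\Sym^k,T)$ and $L_\infty(k,T)$ have the same slopes below $k+1$. So for large $n$, the estimate of Theorem \ref{T: slopes} holds for the $n$-th slope of $L(\Sym^k,T)$ for all but at most $Cn^2$ of the integers $k$ with $4n\le k\le p^\nu$.

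\section{Unit root $L$-functions}\label{S: unit}

To pass from $L_\infty$ to $\Lu$ we must rule out cancellation in \eqref{E: relations}. We do this by continuing the weight analytically to a circle on which the slopes can be computed exactly.

\begin{theorem}\label{T: simple}
For all but countably many $\kappa\in\Z_p$, the zeros of $L_\infty(\kappa,T)$ are simple, and none of them is a zero of $L_\infty(\kappa-2,pT)$.
\end{theorem}

\begin{proof}
We first construct the family. Replace $\omega$ by $\omega+b\eta$, where $b:=A_2(0)/(1-A_4(0))\in p\Z_p$. This conjugates $A(t)$ by a constant matrix, so Lemma \ref{L: trace} remains valid. The new entries satisfy
\[
A_1\in1+lz+z^2\Z_p[[z]],\quad A_2\in pz\Z_p[[z]],\quad A_3\in z+z^2\Z_p[[z]],\quad A_4\in p\Z_p[[z]],
\]
where $l:=1+b$, and $u:=A_4(0)/p$ is still a unit. Hence
\[
A_1+A_2\xi=E(lz)(1+Q)
\]
with $Q$ in the ideal $(z^2,\,z\cdot p\xi)$ of $\Z_p[[z,p\xi]]$. Put $\mathfrak o:=\Z_p[\pi]$ and
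\[
Z:=z/\pi=\pi t,\qquad\Xi:=\xi/\pi,\qquad\Upsilon:=p\,\Xi .
\]
Then $Q\in\pi^2\mathfrak o[[Z,\Upsilon]]$ and $M/\pi\in\mathfrak o[[Z,\Upsilon]]$. Neither has a constant term, and $M/\pi\equiv Z+u\Upsilon$ modulo $\pi$.

Let $\tau$ be a coordinate on the closed unit disc, and set
\[
\kappa(\tau):=\ell(\pi\tau)/\ell(l\pi^2)\in\pi^{-1}\mathfrak o\langle\tau\rangle .
\]
This function maps $|\tau|<1$ bijectively onto $|\kappa|<|\pi|^{-1}$. For $e\in\{0,2\}$ define
\[
\mu_e:=E(\tau Z)\,\exp\big(\kappa(\tau)\log(1+Q)\big)\,(A_1+A_2\xi)^{-e}.
\]
Since $\ord(\pi^j/j!)\ge\ord\pi$ for $j\ge1$, the series $\mu_e$ lies in $\mathfrak o\langle\tau\rangle[[Z,\Upsilon]]$ and is congruent to $E(\tau Z)$ modulo $\pi$. Therefore
\begin{equation}\label{E: matrix}
\beta_{\mu_e}(Z^i\Xi^j)=\sum_{i',j'}\varpi^{i'}p^{j'}B_{i'j',ij}\,Z^{i'}\Xi^{j'},
\end{equation}
where $B_{i'j',ij}\in\mathfrak o\langle\tau\rangle$ is congruent modulo $\pi$ to the coefficient of $Z^{pi'}\Upsilon^{j'}$ in $E(\tau Z)Z^i(Z+u\Upsilon)^j$. So
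\[
\Phi_e(\tau,T):=\det(1-\beta_{\mu_e}T)
\]
is a Fredholm series over $\Q_p(\pi)\langle\tau\rangle$, that is, it has constant term $1$ and is entire in $T$. Put $L_e(\tau,T):=\Phi_e(\tau,T)/\Phi_e(\tau,pT)$.

If $|a|<|\pi|$ and $t^{p^j-1}=1$, then $\prod_{i<j}E(at^{p^i})=\exp\big(\ell(a)\sum_{i<j}t^{p^i}\big)$. Apply this to $a=\pi\tau$ and to $a=l\pi^2$. We find that $N_j(\mu_e)=\pi_0^{\kappa(\tau)-e}$ for $|\tau|<1$. Lemma \ref{L: trace}, on the polydisc $|Z|\le|\pi|^{1/2}$, $|\Xi|\le1$, gives
\begin{equation}\label{E: family}
L_e(\tau,T)=L_\infty(\kappa(\tau)-e,T)\qquad(|\tau|<1).
\end{equation}

Next we show that it suffices to study one value of $\tau$. A Fredholm series over $\Q_p(\pi)\langle\tau\rangle$ is uniquely a convergent product of irreducible Fredholm series, and these cut out the reduced irreducible components of its zero locus \cite[Section 4.2]{Conrad} (see also \cite[Section 1.3]{CM}). Consider the countably many irreducible factors $P$ of the series $\Phi_e(\tau,p^aT)$, for $e\in\{0,2\}$ and $a\in\{0,1,2\}$. Two distinct factors meet in a zero-dimensional, hence countable, set. Each curve $P=0$ is \'etale over the disc outside such a set, and $P(\tau,T)$ is constant in $T$ for only finitely many $\tau$.

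So there is a countable set $\mathcal N$ such that, for $\tau\notin\mathcal N$, the functions $P(\tau,\cdot)$ are non-constant, have simple zeros, and have no zeros in common. For such $\tau$, the orders of $L_0(\tau,T)$, $L_2(\tau,T)$ and $L_2(\tau,pT)$ at a zero of $P(\tau,\cdot)$ depend only on $P$. Choosing $\tau\notin\mathcal N$ with $|\tau|<1$ and $\kappa(\tau)\in\Z_p$, we see from \eqref{E: family} that these orders are non-negative. Thus $L_e(\tau,T)$ is entire for every $\tau\notin\mathcal N$. For the same reason, the theorem will follow if we find one $\tau\notin\mathcal N$ for which $L_0(\tau,T)$ has simple zeros, none shared with $L_2(\tau,pT)$.

Take $\tau\notin\mathcal N$ with $|\tau|=1$ and $\bar\tau^{\,p-1}\notin\F_p$. Modulo $\pi$, the entry $B_{i'j',ij}$ vanishes for $j'>j$, and equals $u^j\tau^{pi'-i}E_{pi'-i}$ for $j'=j$. The determinants
\[
\Delta_m:=\det(E_{pi'-i})_{0\le i,i'\le m}\in\Z_p
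\]
are units. Indeed, the operator $\psi_t\circ E(\pi t)$ has matrix $(\varpi^{i'}E_{pi'-i})$ in the basis $Z^i$. Its $j$-th power has trace $1/(1-p^j)$ by Dwork's trace formula, because a non-trivial additive character sums to $-1$ over $\F_{p^j}^*$. Its Fredholm determinant is therefore $\prod_{i\ge0}(1-p^iT)$. The coefficient of $T^{m+1}$ then has order $m(m+1)/2$, which forces $\Delta_m$ to be a unit.

It follows that the principal minor of $B$ on the set $\{i+j\le m\}$ is $\tau^{(p-1)\sum i}$ times a unit with residue in $\F_p$, the sum being over that set. By \eqref{E: matrix}, this minor alone gives the leading term of the coefficient of $T^{(m+1)(m+2)/2}$ in $\Phi_e(\tau,T)$. Hence $\Phi_e(\tau,T)$ has slope $m$ with multiplicity $m+1$, for each $m\ge0$. So the entire function $L_e(\tau,T)$ has exactly one reciprocal zero $z_{e,m}$ of each slope $m\ge0$, and no others. In particular its zeros are simple.

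The reciprocal zeros of $\Phi_e(\tau,T)$ are the $p^jz_{e,i}$. Their product over $i+j\le m$ agrees with the coefficient just described, up to sign and a $1$-unit. By induction on $m$, the quotient $z_{e,m}/(p\tau^{p-1})^m$ is a unit with residue in $\F_p$. A common zero of $L_0(\tau,T)$ and $L_2(\tau,pT)$ would mean that $z_{0,m}=pz_{2,m-1}$ for some $m\ge1$. This would give $\bar\tau^{\,p-1}\in\F_p$, contrary to our choice.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T: Weyl}
There is a set $\mathcal E\subset\Z_p$ of Hausdorff dimension zero such that, for every $\kappa\in\Z_p\setminus\mathcal E$, the following hold.
\begin{enumerate}
\item[(a)] All zeros and poles of $\Lu(\kappa,T)$ are simple.
\item[(b)] As $s\to\infty$, the number of zeros of slope at most $s$ and the number of poles of slope at most $s$ are both
\[
\frac{p-1}{2p}\,s+O(s^{2/3}\log s).
\]
\item[(c)] A zero or pole of large slope $s$ has degree $O(s^{2/3}\log s)$ over $\Q_p$. The same bound holds for the denominator of $s$.
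\end{enumerate}
\end{theorem}

\begin{proof}
For large $n$, let $\mathcal E_n$ be the exceptional set of Theorem \ref{T: slopes} with $\nu=\lceil(\log n)^2\rceil$. It is a union of at most $Cn^2$ discs of radius $p^{-\nu}$. The series $\sum_nn^2p^{-a(\log n)^2}$ converges for every $a>0$. So the set of $\kappa$ lying in infinitely many $\mathcal E_n$ has Hausdorff dimension zero. Let $\mathcal E'$ be its union with the countable exceptional set of Theorem \ref{T: simple}, and put $\mathcal E:=\mathcal E'\cup(\mathcal E'+2)$.

Let $\kappa\notin\mathcal E$. By \eqref{E: relations} and Theorem \ref{T: simple}, the zeros of $\Lu(\kappa,T)$ are simple with slopes $s_n(\kappa)$, and its poles are simple with slopes $s_n(\kappa-2)+1$. For large $n$ both sequences are $2\lambda n+O(n^{2/3}\log n)$. This proves (a) and (b).

The series $L_\infty(\kappa,T)$ has coefficients in $\Z_p$, being a limit of the polynomials $L(\Sym^k,T)$. So the conjugates of a zero are zeros of the same slope, and likewise for poles. By (b) there are $O(s^{2/3}\log s)$ of them, which proves (c).
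\end{proof}

Finally, the set $\mathcal E$ cannot be taken countable. For even $k$, the polynomial $L(\Sym^k,T)$ has at least $\lfloor k/2p\rfloor$ reciprocal roots equal to $\pm p^{k/2}$ \cite{FW1}. By Theorem \ref{T: uniform} and the continuity of the $c_n$, the function $L_\infty(\kappa,T)$ has at least that many zeros of slope $k/2$ for all $\kappa$ in some neighbourhood of $k$. The large even integers are dense in $\Z_p$. By Baire's theorem, the weights lying in infinitely many of these neighbourhoods form a dense $G_\delta$ set. By Theorem \ref{T: simple}, statement (b) fails for all but countably many of them.

\end{document}
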